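\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\veps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\clj}{\mathcal{J}}
\DeclareMathOperator{\supp}{supp}

\title{Empirical Measure Large Deviations for\\ Nonlinear and Reducible Reinforced Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
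\maketitle

\begin{abstract}
Let $\{X_n\}$ be a chain on a finite set that draws $X_n$ from $G(L^n)(X_{n-1},\cdot)$, where $L^n$ is the empirical measure of its past and $G(m)$ is a stochastic matrix. A large deviation principle for $\{L^n\}$ is known when $G$ is affine and irreducible. We prove one, with an explicit rate function, without either hypothesis. We assume continuity and a Harnack-type inequality with an exponent $\beta<1$; for irreducible models any $\beta$ is allowed. This covers every affine $G$, every continuous $G$ with a fixed zero pattern, and vertex- and edge-reinforced random walks with any positive reinforcement exponent. Two $C^\infty$ examples on three states satisfy no large deviation principle at all. One has $\beta=1$. In the other, $G(m)$ is irreducible for every $m$, and only one entry vanishes, at only one point. For the linear model $X_n\sim L^nA$ with an arbitrary stochastic matrix $A$, we also express the rate function through the explosion time of an ODE.
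\end{abstract}

\section{Introduction}

Generalized P\'olya urns, reinforced random walks \cite{Pem} and the Aldous--Flannery--Palacios scheme for quasi-stationary distributions \cite{AFP} are all chains whose transition matrix is a function $G$ of their own empirical measure $L^n$. Budhiraja and Waterbury \cite{BW} proved a large deviation principle (LDP) for $\{L^n\}$ when the next state has law $L^nA$, for a stochastic matrix $A$ with strictly positive entries. Their rate function is the value of a discounted control problem. They left open the nonlinear model, in which the next state has law $L^nA(L^n)$.

The most general result for such chains that we know is due to Budhiraja, Waterbury and Zoubouloglou \cite{BWZ}. They prove an upper bound for every Lipschitz $G$. Their lower bound requires that $G$ be affine, that it have an irreducible communication structure and a strictly positive fixed point, and that the chain visit every state almost surely. Budhiraja and Coghi \cite{BC} treat continuous time under analogous conditions. Nonlinear dependence on one scalar statistic has been handled by Franchini, for two-colour urns in \cite{F1} and for urns with several increments and strictly positive probabilities in \cite{F2}.

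We remove all four conditions of \cite{BWZ}. In their place we put one inequality, which limits how much $-\log G(m)(x,y)$ can increase when no coordinate of $m$ decreases by more than a given factor. Every affine $G$ satisfies it. For irreducible models the rate function has the discounted form found in \cite{BW,BWZ}. In general it carries a further constraint, which records the order in which the chain can pass through its communicating classes. Constraints of this kind are known for reducible Markov chains \cite{Dau}, and the growth of the range plays a similar role for once-reinforced walks \cite{HLX}. Here the classes themselves depend on the set of states already visited.

One would like to assume nothing beyond continuity, or at most continuity and irreducibility. We show that this is impossible, even for $C^\infty$ maps $G$ that are strictly positive except at a single boundary point. We also show that the range of exponents in our inequality is optimal.

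The proofs count trajectories by their transition frequencies, as in the classical method of types \cite[Section 3.1]{DZ}. The difficulty lies in the lower bound, near the boundary of the simplex. In \cite{BW,BWZ} a path is moved away from the boundary by mixing it with a positive fixed point, and its cost is controlled by convexity, which needs $G$ to be affine. We also add a little mass to the path, but we control the cost by dominated convergence. In a reducible model this mass cannot all be added at the start, because a state may first become available at a time of order $n$. We then grow its count from $1$ to order $\veps n$ by repeated doubling. This costs $O(\veps^{1-\beta}n)$, which explains the threshold $\beta=1$.

\subsection{Notation}
Let $S=\{1,\dots,d\}$, and let $\clp(S)$ be the set of probability vectors on $S$. The norm $\|\cdot\|$ is the $\ell^1$ norm, and inequalities between vectors are coordinatewise. For nonempty $B\subset S$, $u_B$ is the uniform law on $B$, $1_B$ is its indicator, and $\min_Bm=\min_{x\in B}m(x)$. Elements of $S\times S$ are called \emph{edges}. The marginals of $\sigma\in\RR_+^{S\times S}$ are $\sigma_{(1)}$ and $\sigma_{(2)}$, and $\sigma$ is a \emph{circulation} if they agree. A circulation is a nonnegative combination of indicators of directed cycles (loops included) in its support. We write $(m\otimes A)(x,y)=m(x)A(x,y)$, denote relative entropy by $R(\cdot\|\cdot)$, and use the conventions $\log0=-\infty$ and $0\cdot\infty=0$. All LDPs have speed $n$, and rate functions have compact level sets.

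\subsection{Description of the Model}
Fix a map $G$ from $\clp(S)$ to the stochastic matrices on $S$, a state $x_0$, and initial weights $a\in\RR_+^S$ (possibly $a=0$). Put $X_0=x_0$ and, for $n\ge1$,
\[
L^n=\frac{a+\sum_{i=0}^{n-1}\delta_{X_i}}{\|a\|+n},\qquad
P(X_n=y\mid X_0,\dots,X_{n-1})=G(L^n)(X_{n-1},y).
\]
Row $x$ of $G(m)$ is used only when $m(x)>0$, so we state the hypotheses in terms of $\Gamma(m)=m\otimes G(m)$.

\begin{assumption}\label{ass}
\begin{enumerate}[(a)]
\item $\Gamma$ is continuous on $\clp(S)$.
\item There are $C_0<\infty$ and $\beta\ge0$ such that, for every edge $e$, every $\lambda\in(0,1]$ and all $m,m'\in\clp(S)$ with $m'\ge\lambda m$,
\begin{equation}\label{eq:harnack}
1-\log\Gamma(m')(e)\le C_0\,\lambda^{-\beta}\bigl(1-\log\Gamma(m)(e)\bigr).
\end{equation}
\end{enumerate}
\end{assumption}

Part (b) allows an entry of $G$ to vanish like any power of a coordinate $m(z)$, or even like $\exp(-m(z)^{-\beta})$. Let $E_B=\{e:\Gamma(u_B)(e)>0\}$. By \eqref{eq:harnack}, $E_B$ increases with $B$, and
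\begin{equation}\label{eq:support}
\supp m=B\quad\Longrightarrow\quad\supp\Gamma(m)=E_B.
\end{equation}

Consider the directed graph on the pairs $(x,B)$ with $x\in B\subset S$, which has an arrow $(x,B)\to(y,B\cup\{y\})$ whenever $(x,y)\in E_B$. The \emph{skeleton} is the part of this graph that can be reached from the \emph{root} $(x_0,\{x_0\}\cup\supp a)$. By \eqref{eq:support}, its walks from the root are exactly the finite trajectories of $(X_n,\supp L^{n+1})$ that have positive probability.

A \emph{class} is a strongly connected component of the skeleton. The set $B$ is constant on a class $\kappa$. Let $E(\kappa)$ be the set of edges $(x,y)$ for which $(x,B)\to(y,B)$ is an arrow inside $\kappa$. Write $\kappa\preceq\kappa'$ if $\kappa'$ equals $\kappa$ or can be reached from it.

We call the model \emph{irreducible} if the matrix $G(u_S)$ is irreducible and, with positive probability, $\supp L^n=S$ for some $n$. In that case $\kappa_*=S\times\{S\}$ is a class and $E(\kappa_*)=E_S$.

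\subsection{Statement of Results}
Let $\clq$ be the set of paths $Q:[0,1]\to\RR_+^{S\times S}$ with nondecreasing coordinates and $\|Q(t)\|=t$. These paths are $1$-Lipschitz, so $\clq$ is compact in the uniform norm $\|\cdot\|_\infty$. For $Q\in\clq$ write
\[
q(t)=\dot Q(t)\in\clp(S\times S),\qquad \varphi(t)=Q(t)_{(1)},\qquad \mu(t)=\varphi(t)/t.
\]
Let $Q^n\in\clq$ be the linear interpolation of $Q^n(k/n)=n^{-1}\sum_{i=1}^k\delta_{(X_{i-1},X_i)}$, $0\le k\le n$.

Call $Q$ \emph{admissible} if $q(t)$ is a circulation for a.e.\ $t$ and there are times $0=\tau_0<\dots<\tau_r=1$ and classes $\kappa_1\preceq\dots\preceq\kappa_r$ such that
\begin{equation}\label{eq:class}
\supp q(t)\subset E(\kappa_i)\quad\text{for a.e. }t\in(\tau_{i-1},\tau_i),\quad 1\le i\le r.
\end{equation}
Set $J(Q)=\infty$ if $Q$ is not admissible, and otherwise
\begin{equation}\label{eq:J}
J(Q)=\int_0^1R\bigl(q(t)\,\big\|\,q(t)_{(1)}\otimes G(\mu(t))\bigr)\,dt.
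\end{equation}
Finally let $I(m)=\inf\{J(Q):Q\in\clq,\ \varphi(1)=m\}$.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds, and that
\[
\text{(i) }\ \beta<1\qquad\text{or}\qquad\text{(ii) the model is irreducible.}
\]
Then $\{Q^n\}$ satisfies the LDP on $\clq$ with rate function $J$, and $\{L^n\}$ satisfies the LDP on $\clp(S)$ with rate function $I$.
\end{theorem}

The local upper and lower bounds are Theorems \ref{thm:upper} and \ref{thm:lower}, and Section \ref{sec:level} combines them.

\begin{remark}\label{rem:disc}
In an irreducible model, finiteness of the integral in \eqref{eq:J} forces $\supp q(t)\subset E_S$ for a.e.\ $t$. Then \eqref{eq:class} holds with the single class $\kappa_*$. The substitution $\eta(s)=q(e^{-s})$, $M(s)=\mu(e^{-s})$ gives
\[
I(m)=\inf_\eta\int_0^\infty e^{-s}R\bigl(\eta(s)\,\big\|\,\eta(s)_{(1)}\otimes G(M(s))\bigr)\,ds.
\]
The infimum is over measurable $\eta$, with values in the circulations of mass one, for which the solution of $\dot M=M-\eta_{(1)}$, $M(0)=m$, stays in $\clp(S)$. Indeed, a bounded solution must equal $e^s\int_s^\infty e^{-t}\eta(t)_{(1)}\,dt$. So the discounted formula of \cite{BW,BWZ} remains valid for nonlinear $G$.
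\end{remark}

The next result shows that \eqref{eq:harnack} cannot be dropped and that the bound on $\beta$ in (i) is optimal.

\begin{theorem}\label{thm:fail}
Let $d=3$, $a=0$ and $x_0=3$. In each of the following cases there is a map $G$ with $C^\infty$ entries for which $\{L^n\}$ satisfies no LDP.
\begin{enumerate}[(a)]
\item All entries of $G$ are strictly positive on $\clp(S)$, except that $G(m^*)(1,1)=0$ at one boundary point $m^*$. In particular, $G(m)$ is irreducible for every $m$.
\item The rows of $G(m)$ are identical for every $m$, and they are strictly positive for $m\ne m^*$.
\item Assumption \ref{ass} holds with $\beta=1$.
\end{enumerate}
\end{theorem}

Part (b) is an instance of the nonlinear model $L^nA(L^n)$ of \cite{BW}. Assumption \ref{ass} is sufficient for the LDP, but we do not claim that it is necessary. In particular, it excludes zeros in the interior of the simplex, which are considered for two colours in \cite{F1}.

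For the linear model of \cite{BW} we can remove every condition on $A$ and reduce the rate function to a finite-dimensional problem.

\begin{corollary}\label{cor:linear}
Let $A$ be any stochastic matrix, $G(m)(x,y)=(mA)(y)$ and $a=0$. Let $S_0$ consist of $x_0$ and the states that can be reached from it under $A$. Then $\{L^n\}$ satisfies the LDP, with $I=\infty$ outside $\clp(S_0)$ and, for $m\in\clp(S_0)$,
\begin{equation}\label{eq:linear}
I(m)=\inf_\eta\int_0^\infty e^{-s}R\bigl(\eta(s)\,\|\,M(s)A\bigr)\,ds
=\sup_{f\in\RR^{S_0}}\bigl\{\langle f,m\rangle+\log T(f)\bigr\}.
\end{equation}
The infimum is over measurable $\eta:\RR_+\to\clp(S)$ for which the solution of $\dot M=M-\eta$, $M(0)=m$, stays in $\clp(S)$. The number $T(f)$ is the explosion time of
\begin{equation}\label{eq:ode}
\dot U_x=U_x\sum_{y\in S_0}A(x,y)U_y,\qquad U_x(0)=e^{f(x)},\qquad x\in S_0.
\end{equation}
\end{corollary}

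Encoding an urn by such a differential system is the method of \cite{FDP}. Bertoin and Mallein \cite{BM1,BM3} used explosion times to obtain explicit formulas for iid sequences with random repetitions, that is, when $A$ is a mixture of the identity and a matrix with identical rows.

\subsection{Examples}
Suppose that for some $c>0$ and $p\ge1$,
\begin{equation}\label{eq:power}
\Gamma(m')(e)\ge c\,\bigl(\lambda\,\Gamma(m)(e)\bigr)^p\qquad\text{whenever }m'\ge\lambda m.
\end{equation}
Taking logarithms gives \eqref{eq:harnack} for every $\beta>0$. Theorem \ref{thm:main}(i) therefore applies to each model below, for any starting state.

\begin{example}
\begin{enumerate}[(a)]
\item Let $G(m)=\sum_zm(z)G_z(m)$, where each $G_z$ is a continuous map into the stochastic matrices whose zero pattern does not depend on $m$. By compactness, $G_z(m')\ge cG_z(m)$ for all $m,m'$, so \eqref{eq:power} holds with $p=2$. This includes:
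\begin{itemize}
\item every affine $G$, and hence the LDP of \cite{BWZ};
\item every continuous $G$ with a fixed zero pattern;
\item the model $L^nA(L^n)$ for every continuous $A(\cdot)$ with a fixed zero pattern.
\end{itemize}

\item Suppose that each entry $g$ of $G$ is real analytic near $\clp(S)$, and that its zero set in $\clp(S)$ is a union of faces $\{m:\supp m\subset B\}$. If $g$ has no zeros, it is bounded below. Otherwise let $\varrho(m)$ be the minimum of $m(S\setminus B)$ over these faces, which is half the distance to the zero set. The \L ojasiewicz inequality \cite[Theorem 6.4]{BiM} bounds $g$ below by a constant times a power of this distance. Since $g$ is also Lipschitz, $c\varrho^p\le g\le C\varrho$. As $\varrho(m')\ge\lambda\varrho(m)$, we obtain \eqref{eq:power}.

\item Take a finite connected graph without loops, positive initial weights, and $\alpha>0$. The vertex-reinforced walk jumps from $x$ to a neighbour $y$ with probability proportional to $c_{xy}Z(y)^\alpha$. Here $c_{xy}>0$, and $Z(y)$ is the initial weight of $y$ plus the number of visits to it. The edge-reinforced walk uses the $\alpha$th power of the analogous weight of $\{x,y\}$.

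Let $S$ be the set of oriented edges, and condition on the first step. Split each initial weight among the oriented edges leaving the vertex, or between the two orientations of the edge. The successive oriented edges then follow our model, with $G(m)((z,x),(x,y))$ proportional to
\[
w_{xy}(m)=c_{xy}\,m_{(1)}(y)^\alpha\qquad\text{or}\qquad w_{xy}(m)=\bigl(m(x,y)+m(y,x)\bigr)^\alpha.
\]
The normalizing sum is bounded above, and its term $y=z$ is at least $c\,m(z,x)^\alpha$. Rows with $m(z,x)=0$ may be defined arbitrarily. Thus $\Gamma$ is continuous, although $G$ need not be. Since $w_{xy}(m')\ge\lambda^\alpha w_{xy}(m)$, \eqref{eq:power} holds with $p=1+\alpha$. The model is irreducible, so the rate function does not depend on the first step. The occupation measures of both walks therefore satisfy an LDP.
\end{enumerate}
\end{example}

\subsection{Organization}
Section \ref{sec:rep} writes probabilities as sums over words and collects the basic estimates. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds, and Section \ref{sec:level} completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:fail} is proved in Section \ref{sec:fail} and Corollary \ref{cor:linear} in Section \ref{sec:linear}.

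\section{A Representation by Words}\label{sec:rep}

Assumption \ref{ass} is in force in Sections \ref{sec:rep}--\ref{sec:level}. A \emph{word} of length $n$ is a sequence $w=(w_0,\dots,w_n)$ in $S$ with $w_0=x_0$. Define $L^i(w)$ and $Q^n(w)$ as for the chain, and put $\ell_e(m)=-\log G(m)(e)\in[0,\infty]$. Then
\begin{equation}\label{eq:word}
P\bigl((X_0,\dots,X_n)=w\bigr)=e^{-W_n(w)},\qquad W_n(w)=\sum_{i=1}^n\ell_{(w_{i-1},w_i)}\bigl(L^i(w)\bigr).
\end{equation}
We call the $i$th summand the \emph{cost} of step $i$. Words of finite cost correspond to walks in the skeleton from the root.

For $\sigma\in\RR_+^{S\times S}$ and $Q\in\clq$ let
\[
H(\sigma)=\sum_{x,y}\sigma(x,y)\log\frac{\sigma_{(1)}(x)}{\sigma(x,y)},\qquad
W(Q)=\sum_e\int_0^1q(t)(e)\,\ell_e(\mu(t))\,dt.
\]
The function $H$ is continuous, concave and homogeneous of degree one, and $0\le H(\sigma)\le\|\sigma\|\log d$. For admissible $Q$,
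\begin{equation}\label{eq:split}
J(Q)=W(Q)-\int_0^1H(q(t))\,dt.
\end{equation}
Note that for $e=(x,y)$ we have $q(t)(e)\le\dot\varphi(t)(x)$. Hence $\mu(t)(x)>0$ for a.e.\ $t$ with $q(t)(e)>0$.

\begin{lemma}\label{lem:ell}
There is $C_1<\infty$ such that the following hold for each edge $e=(x,y)$.
\begin{enumerate}[(a)]
\item The map $\ell_e$, with values in $[0,\infty]$, is continuous on $\{m:m(x)>0\}$.
\item If $e\in E_B$ and $\min_Bm>0$, then $\ell_e(m)\le C_1(\min_Bm)^{-\beta}$.
\item If $m'\ge m/2$, then $\ell_e(m')\le C_1\bigl(1+\ell_e(m)-\log m(x)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Assumption \ref{ass}(a). For the other two parts, note that $\ell_e\le-\log\Gamma(\cdot)(e)$. Apply \eqref{eq:harnack} to the inequality $m\ge(\min_Bm)u_B$ for (b), and with $\lambda=1/2$ for (c).
\end{proof}

Fix a base point in each class. The next lemma is the standard count of Markov types.

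\begin{lemma}\label{lem:count}
\begin{enumerate}[(a)]
\item At most $e^{H(\nu)}$ sequences have a given first letter and a given matrix $\nu$ of transition counts.
\item Let $\sigma$ be a circulation supported in $E(\kappa)$. As $n\to\infty$, there are at least $\exp(nH(\sigma)-O(\log n))$ closed walks in $\kappa$ from its base point that all have the same transition counts $\nu^n$, where $\|\nu^n-n\sigma\|=O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each such sequence has probability $e^{-H(\nu)}$ under a Markov kernel equal to $\nu(x,y)/\nu_{(1)}(x)$ on the nonzero rows of $\nu$.

(b) Decompose $n\sigma$ into cycles and round the coefficients down. This gives an integer circulation $\nu$ within $O(1)$ of $n\sigma$, with the same support for large $n$. View $\nu$ as a directed multigraph. By the BEST theorem \cite[Section 5.6]{Sta}, a connected multigraph with equal in- and out-degrees has at least $\prod_x(\deg x-1)!$ Eulerian circuits. Choose a starting vertex in each component of $\nu$ and identify parallel edges. The number of ways to choose one Eulerian closed walk in each component is then at least
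\[
\frac{\prod_{x:\,\nu_{(1)}(x)>0}(\nu_{(1)}(x)-1)!}{\prod_e\nu(e)!}=\exp\bigl(nH(\sigma)+O(\log n)\bigr),
\]
by Stirling's formula. Join the chosen walks to the base point by fixed paths in $\kappa$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every $Q\in\clq$,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}n^{-1}\log P(\|Q^n-Q\|_\infty<\delta)\le-J(Q).
\]
\end{theorem}

\begin{lemma}\label{lem:lsc}
Along a subsequence of $n$, let $w^n$ be words of length $n$ and finite cost with $Q^n(w^n)\to Q$. Then $Q$ is admissible and $\liminf n^{-1}W_n(w^n)\ge W(Q)$.
\end{lemma}
\begin{proof}
Write $Q^n$ and $L^i$ for $Q^n(w^n)$ and $L^i(w^n)$. The two marginals of $Q^n(t)$ differ by at most $2/n$, so $q(t)$ is a circulation for a.e.\ $t$. The skeleton walk of $w^n$ passes through an increasing list of distinct classes, and there are finitely many such lists. Along a further subsequence the list is constant and the entrance times, divided by $n$, converge. Discarding limiting intervals of length zero gives \eqref{eq:class}.

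Next,
\[
n^{-1}W_n(w^n)=\sum_e\int_0^1\ell_e(L^{\lceil nt\rceil})\,dQ^n(t)(e).
\]
Fix $e=(x,y)$, $b<\infty$, and $s$ with $\varphi(s)(x)>0$. On $[s,1]$ we have $L^{\lceil nt\rceil}\to\mu(t)$ uniformly and $\mu(t)(x)\ge\varphi(s)(x)$. By Lemma \ref{lem:ell}(a), $\ell_e(L^{\lceil nt\rceil})\wedge b$ converges uniformly there to the continuous function $\ell_e(\mu(t))\wedge b$. The measures $dQ^n(\cdot)(e)$ converge weakly on $[s,1]$ to $q(t)(e)\,dt$. So the lower limit of the term indexed by $e$ is at least
\[
\int_s^1\bigl(\ell_e(\mu(t))\wedge b\bigr)\,q(t)(e)\,dt.
\]
Let $b\uparrow\infty$ and $s\downarrow\inf\{t:\varphi(t)(x)>0\}$. Before this last time, $q(t)(e)=0$ a.e. If $\varphi(1)(x)=0$, the edge $e$ contributes nothing to $W(Q)$. Summing over $e$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\clw_{n,\delta}$ be the set of words of length $n$ and finite cost with $\|Q^n(w)-Q\|_\infty<\delta$. By \eqref{eq:word}, the probability in the theorem is at most $|\clw_{n,\delta}|\exp(-\min_{\clw_{n,\delta}}W_n)$. Lemma \ref{lem:lsc} and a diagonal argument give
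\[
\lim_{\delta\downarrow0}\liminf_{n\to\infty}n^{-1}\min_{\clw_{n,\delta}}W_n\ge W(Q),
\]
and show that the left side is infinite if $Q$ is not admissible.

Now fix $k$ and cut each word at the times $\lfloor jn/k\rfloor$. The transition counts of the $j$th piece, divided by $n$, are within $2\delta+O(1/n)$ of $\sigma_j=Q(j/k)-Q((j-1)/k)$. For each piece there are at most $d(n+1)^{d^2}$ choices of first letter and counts. Lemma \ref{lem:count}(a) and the continuity and homogeneity of $H$ give
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}n^{-1}\log|\clw_{n,\delta}|\le\sum_{j=1}^kH(\sigma_j).
\]
As $k\to\infty$, the right side tends to $\int_0^1H(q(t))\,dt$, by Lebesgue's differentiation theorem and bounded convergence. The theorem follows from \eqref{eq:split}.
\end{proof}

\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Suppose that (i) or (ii) of Theorem \ref{thm:main} holds. For every $Q\in\clq$ and $\delta>0$,
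\[
\liminf_{n\to\infty}n^{-1}\log P(\|Q^n-Q\|_\infty<\delta)\ge-J(Q).
\]
\end{theorem}

Fix $Q$ with $J(Q)<\infty$, so that $Q$ is admissible and $W(Q)<\infty$. We construct many words that follow $Q$ and then estimate their cost. Constants $C$ may depend on the model and on $Q$, but not on $n$ or on the parameter $\veps$ below. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ with $\veps$ fixed.

\subsection{Preliminary Choices}
We choose \emph{phases} $(\tau_{i-1},\tau_i]$, $1\le i\le r$, that partition $(0,1]$, together with classes $\kappa_1\preceq\dots\preceq\kappa_r$, sets $D_i\subset S$ and edge sets $F_i$. With $D_0=\emptyset$, and $V(F_i)$ the set of endpoints of edges in $F_i$, they will have the following properties.
\begin{enumerate}[(P1)]
\item $F_i$ is a union of directed cycles, $F_i\subset E(\kappa_i)\cap E_{D_i}$, and $D_i=D_{i-1}\cup V(F_i)$.
\item For a.e.\ $t$ in phase $i$, $\supp q(t)\subset F_i$. Also $\supp\varphi(\tau_i)\subset D_i$.
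\end{enumerate}

In case (i), start from the times and classes in \eqref{eq:class}. Add to the partition the times $\inf\{t:\varphi(t)(x)>0\}$, repeating classes as needed. Then $\supp\varphi(t)$ is a constant set $D_i$ throughout phase $i$. Let $F_i$ be the support of the circulation $Q(\tau_i)-Q(\tau_{i-1})$. If $e\in F_i$, finiteness of $W(Q)$ gives a time $t$ in phase $i$ with $\Gamma(\mu(t))(e)>0$. So $e\in E_{D_i}$ by \eqref{eq:support}. The other properties are immediate.

In case (ii), take $r=1$, $\kappa_1=\kappa_*$, $D_1=S$ and $F_1=E_S$. Irreducibility gives (P1), and Remark \ref{rem:disc} gives (P2).

In both cases, fix a finite family $\clc_i$ of cycles with union $F_i$. Put
\[
K=2+8\sum_{i=1}^r\sum_{\gamma\in\clc_i}|\gamma|,
\]
where $|\gamma|$ is the length of $\gamma$.

\subsection{Constructing the Words}

\begin{construction}\label{con}
Fix $\veps\in(0,1)$. Divide each phase into finitely many \emph{blocks} $\Delta=(s,s']$ of length at most $\veps$, and put $\sigma_\Delta=Q(s')-Q(s)$. For large $n$, choose an integer $k_n$ with $2\veps n\le2^{k_n}<4\veps n$. Start at the root and do the following for $i=1,\dots,r$.
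\begin{enumerate}[(1)]
\item Move to the base point of $\kappa_i$ along a fixed path in the skeleton.
\item (\emph{Seed.}) Perform rounds $j=0,1,\dots,k_n$. In round $j$, for each $\gamma\in\clc_i$ in turn, move to $\gamma$ along a fixed path in $\kappa_i$, go around $\gamma$ exactly $2^j$ times, and return to the base point along a fixed path in $\kappa_i$.
\item For each block $\Delta$ of phase $i$ in order, append any one of the closed walks that Lemma \ref{lem:count}(b) provides for $\sigma_\Delta$ and $\kappa_i$.
\end{enumerate}
Call a step \emph{auxiliary} if it belongs to one of the fixed paths in (1) or (2), or if it belongs to (3) and uses an edge outside $F_i$.
\end{construction}

There are $O(\log n)$ auxiliary steps. The cycles in the seeds take at least $2\veps n$ and at most $(K-2)\veps n$ steps in total, and the blocks take $n+O(1)$ steps. So for large $n$ all the words have a common length $n'\ge n$. Different choices in (3) give different words. By Jensen's inequality, the number of words is at least
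\begin{equation}\label{eq:number}
\exp\Bigl(n\sum_\Delta H(\sigma_\Delta)-O(\log n)\Bigr)\ge\exp\Bigl(n\int_0^1H(q(t))\,dt-O(\log n)\Bigr).
\end{equation}

At any point along a word, let $s$ be the right endpoint of the last completed block, or $0$ if there is none. For large $n$, the transition counts so far differ from $nQ(s)$ by at most $K\veps n$. Comparing total masses, the number of steps so far differs from $ns$ by at most $K\veps n$ as well. Hence the first $n$ steps of each word satisfy
\begin{equation}\label{eq:close}
\|Q^n(w)-Q\|_\infty\le3K\veps.
\end{equation}

Let $N$ be the current vector of counts, including the initial weights $a$, so that the current empirical measure is $N/\|N\|$. The seeds of phases $1,\dots,i$ visit each point of $D_i$ at least $2\veps n$ times. Therefore, for large $n$, throughout a block $(s,s']$ of phase $i$,
\begin{equation}\label{eq:counts}
N\ge n\bigl(\varphi(s)+\veps1_{D_i}\bigr),\qquad\|N\|\le n(s+K\veps).
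\end{equation}
At all times $\|N\|\le(K+1)n$, and every nonzero entry of $N$ is at least $c_a=\min(\{1\}\cup\{a(x):a(x)>0\})$.

\begin{lemma}\label{lem:seed}
Uniformly over the words of Construction \ref{con}, the seeds and the auxiliary steps together cost at most $C\veps^{1-\beta}n+o(n)$ in case (i), and at most $C\veps n+o(n)$ in case (ii).
\end{lemma}
\begin{proof}
We first claim that during round $j$ of the seed of phase $i$,
\begin{equation}\label{eq:round}
N(x)\ge c_a2^{j-1}\qquad\text{for all }x\in D_i.
\end{equation}
A point of $D_{i-1}$ was visited at least $2^{k_n}$ times in an earlier seed. If $j\ge1$, a point of $V(F_i)$ was visited at least $2^{j-1}$ times in round $j-1$. If $j=0$, it already lies in $\supp N$, because the walk is in $\kappa_i$ and $F_i\subset E(\kappa_i)$. This proves \eqref{eq:round}.

\emph{Case (i).} An auxiliary step uses an edge of $E_B$ with $B=\supp N$. By Lemma \ref{lem:ell}(b), it costs at most $Cn^\beta$. The auxiliary steps thus cost $O(n^\beta\log n)=o(n)$ in total. The other steps of round $j$ number at most $K2^j$, and they use edges of $F_i\subset E_{D_i}$. By \eqref{eq:round} and Lemma \ref{lem:ell}(b), each costs at most $C(n/2^j)^\beta$. Since $\beta<1$, their total cost is at most
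\[
Cn^\beta\sum_{j=0}^{k_n}2^{j(1-\beta)}\le C\veps^{1-\beta}n.
\]

\emph{Case (ii).} Part (1) is a fixed word of finite cost, and all later steps use edges of $E_S$. During round $j$ we have $\|N\|\le C2^j$. By \eqref{eq:round} and Lemma \ref{lem:ell}(b), each step of the seed then costs at most $C$. The seed therefore costs at most $C\veps n+O(\log n)$. The blocks contain $O(1)$ auxiliary steps, and each costs $O(1)$ by \eqref{eq:counts}.
\end{proof}

For a block $\Delta=(s,s']$ of phase $i$, put
\[
\clm_\Delta=\Bigl\{m'\in\clp(S):m'\ge\frac{\varphi(s)+\veps1_{D_i}}{s+K\veps}\Bigr\}.
\]
For $t\in\Delta$, define $g_e^\veps(t)=\sup_{m'\in\clm_\Delta}\ell_e(m')$ if $e\in F_i$, and $g_e^\veps(t)=0$ otherwise. By Lemma \ref{lem:ell}(b), $g_e^\veps$ is a finite step function. Let
\[
W^\veps=\sum_e\int_0^1q(t)(e)\,g_e^\veps(t)\,dt.
\]

\begin{lemma}\label{lem:blocks}
Uniformly over the words of Construction \ref{con}, the non-auxiliary steps in the blocks cost at most $nW^\veps+O(1)$. Moreover, $W^\veps\to W(Q)$ as $\veps\to0$.
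\end{lemma}
\begin{proof}
By \eqref{eq:counts}, the empirical measure stays in $\clm_\Delta$ during block $\Delta$. In that block the edge $e$ is used $n\int_\Delta q(t)(e)\,dt+O(1)$ times. This proves the first statement.

Let $t\in\Delta=(s,s']$ lie in phase $i$, let $m'\in\clm_\Delta$, and let $e=(x,y)\in F_i$. By (P2) and $t-s\le\veps$, we have $\varphi(t)\le\varphi(s)+\veps1_{D_i}$. Consequently
\begin{equation}\label{eq:dom}
m'\ge\frac{t}{t+K\veps}\,\mu(t),\qquad\min_{D_i}m'\ge\frac{\veps}{t+K\veps}.
\end{equation}
The first inequality implies $\|m'-\mu(t)\|\le2K\veps/t$. By Lemma \ref{lem:ell}(a), $g_e^\veps(t)\to\ell_e(\mu(t))$ for a.e.\ $t$ with $q(t)(e)>0$.

If $t\ge K\veps$, the first inequality in \eqref{eq:dom} gives $m'\ge\mu(t)/2$, and Lemma \ref{lem:ell}(c) applies. If $t<K\veps$, the second gives $\min_{D_i}m'\ge1/(2K)$, and Lemma \ref{lem:ell}(b) applies. In either case,
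\[
g_e^\veps(t)\le C\bigl(1+\ell_e(\mu(t))-\log\mu(t)(x)\bigr).
\]
The right side is integrable against $q(t)(e)\,dt$. Indeed, $W(Q)<\infty$, and since $\mu(t)\ge\varphi(t)$,
\[
\int_0^1q(t)(e)\log\frac1{\mu(t)(x)}\,dt\le\int_0^1\dot\varphi(t)(x)\log\frac1{\varphi(t)(x)}\,dt\le\int_0^1\log\frac1v\,dv=1.
\]
Dominated convergence completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Take $\veps<\delta/(3K)$. If $(X_0,\dots,X_{n'})$ is one of the words of Construction \ref{con}, then $\|Q^n-Q\|_\infty<\delta$ by \eqref{eq:close}. From \eqref{eq:word}, \eqref{eq:number} and Lemmas \ref{lem:seed} and \ref{lem:blocks},
\[
\liminf_{n\to\infty}n^{-1}\log P(\|Q^n-Q\|_\infty<\delta)\ge\int_0^1H(q(t))\,dt-W^\veps-C\veps^{b},
\]
where $b=1-\beta$ in case (i) and $b=1$ in case (ii). Let $\veps\to0$ and use \eqref{eq:split}.\qed

\section{Compactness of Level Sets and Proof of Theorem \ref{thm:main}}\label{sec:level}

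Let $Q_k\to Q$ in $\clq$. Each open ball around $Q$ contains a ball around $Q_k$ for all large $k$. Applying Theorem \ref{thm:lower} at $Q_k$ and Theorem \ref{thm:upper} at $Q$ gives $J(Q)\le\liminf_kJ(Q_k)$. Thus $J$ is lower semicontinuous. Since $\clq$ is compact, so are the level sets of $J$.

Theorem \ref{thm:lower} gives the lower bound for open sets. A closed subset of $\clq$ is compact, so a finite cover by small balls and Theorem \ref{thm:upper} give the upper bound. This proves the LDP for $\{Q^n\}$.

The map $Q\mapsto Q(1)_{(1)}$ is continuous, and $\|L^n-Q^n(1)_{(1)}\|\le2\|a\|/n$. The contraction principle and exponential equivalence \cite[Theorems 4.2.1 and 4.2.13]{DZ} give the LDP for $\{L^n\}$ with rate function $I$.\qed

\section{Failure of the Large Deviation Principle}\label{sec:fail}

We now prove Theorem \ref{thm:fail}. If $\{L^n\}$ satisfies an LDP, then for every closed set $F$ contained in an open set $O$,
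\begin{equation}\label{eq:test}
\limsup_{n\to\infty}n^{-1}\log P(L^n\in F)\le\liminf_{n\to\infty}n^{-1}\log P(L^n\in O).
\end{equation}
We violate \eqref{eq:test} using the function $\omega(y)=\sin\log\log(e/y)$, $y\in(0,1]$. Its oscillation over $[1/n,100/n]$ tends to zero. On the other hand, $\omega(1/n)$ has both $1$ and $-1$ as limit points along every arithmetic progression.

\subsection{Proof of Parts (a) and (b)}
The idea is to place a thin, costly ridge in the simplex. At some scales the lattice of possible values of $L^n$ can step over it, and at other scales it cannot.

\subsubsection*{Step 1: The model}
Use the coordinates $v=4m(1)-3$ and $y=m(3)$ on $\clp(S)$. Let $m^*=(3/4,1/4,0)$ be the point $v=y=0$. Choose $C^\infty$ functions $\chi,\xi,\psi_1,\psi_2:\RR\to[0,1]$ such that:
\begin{itemize}
\item $\chi=0$ on $(-\infty,-1/3]$ and $\chi=1$ on $[0,\infty)$;
\item $\xi=0$ on $(-\infty,-1/2]$ and $\xi=1$ on $[1/2,\infty)$;
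\item $\psi_1$ is supported in $(0,1)$ and equals $1$ on $[1/3,2/3]$;
\item $\psi_2$ is supported in $(-2,2)$ and equals $1$ on $[-1,1]$.
\end{itemize}
Put $\zeta=\xi\circ\omega$. For a constant $\theta>0$ to be chosen, define
\[
h(m)=\chi(v)+\frac{60}y\Bigl(\psi_1(v/y)+\zeta(y)\psi_2(v/y)\Bigr),\qquad
\pi(m)=\tfrac12\exp\bigl(-(v^2+y^2)^{-1/4}-\theta h(m)\bigr).
\]
The second term of $h$ is read as $0$ when $y=0$, and $\pi(m^*)=0$.

That second term vanishes unless $|v|<2y$. So $h$ is nonnegative and smooth away from $m^*$, and each of its derivatives is bounded by a constant times a negative power of $v^2+y^2$. The factor $\exp(-(v^2+y^2)^{-1/4})$ decays faster than every power of $v^2+y^2$. Hence $\pi$ is $C^\infty$, and it vanishes only at $m^*$.

Let the first row of $G$ be $(\pi,(1-\pi)/2,(1-\pi)/2)$. For (a), let the other two rows be uniform. For (b), let them equal the first row. The remaining steps apply to both choices.

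Take
\[
F=\{m:m(1)\ge0.79,\ m(3)\le0.05\},\qquad O=\{m:m(1)>0.78,\ m(3)<0.1\}.
\]
Let $N_j\ge1$ be the number of $3$'s among $X_0,\dots,X_{j-1}$. Put $s_j=j(4L^j(1)-3)$, which is an integer, and $z_j=s_j/N_j$, which is the value of $v/y$ at $L^j$. Note that $s_{j+1}-s_j$ equals $1$ if $X_j=1$, and $-3$ otherwise.

\subsubsection*{Step 2: Scales at which the ridge can be avoided}
There are arbitrarily large $n=5b+1$ for which $\zeta=0$ on $[1/n,100/n]$. For such $n$, consider the sequence consisting of $3$, then $b$ copies of $2,1,1$, then $2b$ ones. It has $L^n\in F$ when $b$ is large, and $N_j=1$ throughout.

During the periodic part, $v\le-1/3$ and $z_j\le-3$, so $h=0$. Each of these steps has probability bounded below by an absolute constant.

During the last $2b$ steps, $y=1/j\in[1/n,2/n]$, and the $z_j=s_j$ are distinct integers in $[-n,n]$. Since $\psi_1$ vanishes on the integers and $\zeta(y)=0$, we have $h\le1$. Moreover, the terms $(v^2+y^2)^{-1/4}=j^{1/2}(s_j^2+1)^{-1/4}$ sum to at most an absolute constant times $n$. Hence, for an absolute constant $C_2$,
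\begin{equation}\label{eq:good}
P(L^n\in F)\ge\exp\bigl(-(C_2+2\theta/5)n\bigr).
\end{equation}

\subsubsection*{Step 3: Scales at which it cannot}
There are also arbitrarily large $n$ for which $\zeta=1$ on $[1/n,100/n]$. Fix such an $n$ and a sequence $X_0,\dots,X_{n-1}$ with $L^n\in O$. Call $j\le n-1$ a \emph{repeat} if $X_{j-1}=X_j=1$. We claim that
\begin{equation}\label{eq:claim}
\sum_{j\text{ a repeat}}h(L^j)\ge n/2.
\end{equation}

Suppose first that $s_j\ge0$ for all $j\in[n/20,n]$. Each run of ones is preceded by another letter, so there are at least $(2L^n(1)-1)n>0.56n$ repeats. At least $0.51n$ of them have $j\ge n/20$, and for these $h(L^j)\ge1$. This gives \eqref{eq:claim}.

Otherwise $s_{j_0}<0$ for some $j_0\in[n/20,n]$, while $z_n>1$ by the definition of $O$. Let $\clj$ be the set of $j\in[j_0,n-1]$ such that
\[
z_j<2/3\qquad\text{and}\qquad z_{j+1}>\max\{1/2,z_{j_0},\dots,z_j\}.
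\]
Considering the first passage of each level shows that the intervals $(z_j,z_{j+1}]$, $j\in\clj$, cover $(1/2,2/3)$. Their lengths therefore sum to at least $1/6$.

Let $j\in\clj$. Then $s_{j+1}>0$, so $j>j_0$. If $X_j\ne1$, then $s_j=s_{j+1}+3$. If $X_j=1$ and $X_{j-1}\ne1$, then $s_{j-1}=s_{j+1}+2$. Since $N_j$ is nondecreasing, these would give $z_j>z_{j+1}$ or $z_{j-1}>z_{j+1}$, and both are excluded. So $j$ is a repeat, and $z_{j+1}-z_j=1/N_j$.

If $N_j\ge6$, then $z_j\in[1/3,2/3]$ and $\psi_1(z_j)=1$. If $N_j\le5$, then $z_j\in[-1,1]$ and $y=N_j/j\in[1/n,100/n]$, so $\zeta(y)\psi_2(z_j)=1$. In both cases
\[
h(L^j)\ge60j/N_j\ge3n\,(z_{j+1}-z_j).
\]
Summing over $\clj$ proves \eqref{eq:claim}.

The step at a repeat $j$ has probability at most $e^{-\theta h(L^j)}$, and there are at most $3^n$ sequences. Thus $P(L^n\in O)\le3^ne^{-\theta n/2}$. If $\theta>10(C_2+\log3)$, this bound and \eqref{eq:good} contradict \eqref{eq:test}.\qed

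\subsection{Proof of Part (c)}
Let $p(y)=\exp(-(2+\omega(y))/y)$, with $p(0)=0$. This is a $C^\infty$ function with values in $[0,1/e]$. Set
\[
G(m)(3,1)=G(m)(2,2)=1,\qquad G(m)(1,2)=1-G(m)(1,1)=p(m(3)).
\]
Since $1\le2+\omega\le3$, \eqref{eq:harnack} holds for the edge $(1,2)$ with $C_0=3$ and $\beta=1$. The other entries are identically zero or bounded below, so Assumption \ref{ass} holds with $\beta=1$.

The chain visits $3$ only at time $0$, so $L^j(3)=1/j$. Let $\tau$ be the hitting time of state $2$. Then $L^n(2)=(n-\tau)^+/n$. Because $\sum_jp(1/j)<\infty$, there is $c>0$ such that
\[
c\,p(1/j)\le P(\tau=j)\le p(1/j),\qquad j\ge2.
\]
Take $F=\{m:0.45\le m(2)\le0.55\}$ and $O=\{m:0.4<m(2)<0.6\}$. Along a sequence with $\omega(1/n)\to-1$, taking $\tau=\lfloor n/2\rfloor$ gives $P(L^n\in F)\ge e^{-0.5n-o(n)}$. Along a sequence with $\omega(1/n)\to1$, summing over $0.4n<\tau<0.6n$ gives $P(L^n\in O)\le e^{-1.2n+o(n)}$. This contradicts \eqref{eq:test}.\qed

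\section{The Linear Model}\label{sec:linear}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
The chain stays in $S_0$. If $m\in\clp(S_0)$, every $\eta$ allowed in \eqref{eq:linear} is supported in $S_0$ for a.e.\ $s$, because $m=\int_0^\infty e^{-s}\eta(s)\,ds$. We may therefore assume $S=S_0$. Since $G$ is affine, Theorem \ref{thm:main}(i) applies.

Let $S'$ be the set of $y$ such that $A(z,y)>0$ for some $z\in S$. Once $z$ has been visited, any $y$ with $A(z,y)>0$ can be the next state. So the chain can visit all of $S$, and $S'\times\{S\}$ is a class with edge set $S'\times S'$. If the $q(t)$ are circulations and the integral in \eqref{eq:J} is finite, then both marginals of $q(t)$ are supported in $S'$ for a.e.\ $t$. Hence \eqref{eq:class} imposes no restriction.

If $q$ has both marginals equal to $\eta$, then
\[
R\bigl(q\,\|\,\eta\otimes G(M)\bigr)=R(q\,\|\,\eta\times\eta)+R(\eta\,\|\,MA).
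\]
This is minimized by the product measure $q=\eta\times\eta$. The substitution in Remark \ref{rem:disc} now gives the first formula in \eqref{eq:linear}.

Relative entropy is jointly convex and the equation for $M$ is linear, so $I$ is convex. By Varadhan's lemma and convex duality \cite[Theorem 4.5.10]{DZ}, $I$ is the Legendre transform of $\Lambda_{x_0}$, where, for the chain started at $x$,
\[
\Lambda_x(f)=\lim_{n\to\infty}n^{-1}\log c_n(x),\qquad c_n(x)=E_x\exp\sum_{i=0}^nf(X_i).
\]
Starting from $x\in S_0$ can only shrink the reachable set, and on that set the first formula in \eqref{eq:linear} is unchanged. Thus $\Lambda_x\le\Lambda_{x_0}$. It remains to show that $T(f)$ equals $\rho=e^{-\Lambda_{x_0}(f)}$.

The chain can be generated as follows: each index $i\ge1$ picks a uniform parent $j<i$, and $X_i$ is drawn from $A(X_j,\cdot)$. Deleting the edge between $0$ and $1$ splits the resulting tree on $\{0,\dots,n\}$ in two. The sizes of the two parts evolve as a P\'olya urn, so the part containing $0$ has a size that is uniform on $\{1,\dots,n\}$. Given the split, the parts are independent copies of the construction, started from $x$ and from $X_1\sim A(x,\cdot)$. Therefore
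\[
n\,c_n(x)=\sum_{j=0}^{n-1}c_j(x)\sum_yA(x,y)\,c_{n-1-j}(y),\qquad n\ge1.
\]
The series $U_x(t)=\sum_nc_n(x)t^n$ all converge for $|t|<\rho$. By this recursion they solve \eqref{eq:ode}, so $T(f)\ge\rho$.

The series $U_{x_0}$ has nonnegative coefficients and radius of convergence exactly $\rho$. By Pringsheim's theorem it is singular at $\rho$. Solutions of \eqref{eq:ode} are real analytic as long as they exist, so $T(f)=\rho$.
\end{proof}

\end{document}
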